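\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\sO}{\mathcal O}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sR}{\mathcal R}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sH}{\mathcal H}
\newcommand{\upX}{\tilde X}
\newcommand{\barX}{\overline X}
\newcommand{\barS}{\overline S}
\newcommand{\dbar}{\bar\partial}

\title[Non-K\"ahler compactifications of the universal cover]{Local triviality of the Albanese map for non-K\"ahler compactifications of the universal cover}
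\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q30, 32J05, 14D06}
\keywords{universal cover, Albanese map, non-K\"ahler degeneration}

\begin{document}

\begin{abstract}
Let $X$ be a normal projective variety whose universal cover is Zariski open in a compact complex space. If this space is K\"ahler, the cover is known to be the product of an affine space and a projective variety. We reach the same conclusion for every compactification in which the Albanese fibres have bounded volume, and for every compactification at all when the fundamental group has rank two. The main tool is an algebraisation theorem for non-K\"ahler degenerations of projective manifolds.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a conjecture of Claudon and H\"oring.

\begin{conjecture}\label{conj}\cite[Conj.~1.1]{CH13}
Assume that the universal cover of a compact K\"ahler manifold $X$ is Zariski open in a compact complex manifold $\barX$. Then a finite \'etale cover of $X$ is a holomorphic fibre bundle over a complex torus, with simply connected fibre.
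\end{conjecture}

For projective $X$ and $\barX$, Claudon, H\"oring and Koll\'ar deduced this from abundance \cite{CHK13}; see \cite{KP12, OAI26b} for semialgebraic covers. For K\"ahler $\barX$, the main theorem of \cite{CH13} reduces the almost abelianity of $\pi_1(X)$ to the generically large case, and \cite[Thm.~1.5]{CH13} derives the bundle structure from almost abelianity. Campana's abelianity conjecture has since been proved in a preprint of OpenAI. Combined with \cite{CH13}, it shows that $\pi_1(X)$ is almost abelian for every $\barX$, even if $X$ is only normal, and that Conjecture \ref{conj} holds when $\barX$ is K\"ahler \cite[\S1.4]{OAI26a}.

The K\"ahler condition on $\barX$ thus survives only in the geometric part of the statement. It is unnecessary for surfaces, but it is imposed already for threefolds over an elliptic curve in \cite{CH10}. For projective varieties we remove it when the Albanese variety is a curve, and in general we replace it by a condition on the Albanese fibres alone.

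By a \emph{compactification} of a normal space we mean a normal compact complex space containing it as a dense Zariski open subset. Volumes are taken with respect to a Hermitian metric on the compactification; their boundedness does not depend on this metric.

\begin{theorem}\label{thmuniversal}
Let $X$ be a normal projective variety whose universal cover $\upX$ has a compactification $\barX$. Assume one of the following:
\begin{enumerate}
\item the maximal connected compact analytic subsets of $\upX$ have bounded volume in $\barX$;
\item every finite \'etale cover of $X$ has first Betti number at most two.
\end{enumerate}
Then a finite \'etale cover of $X$ is a holomorphic fibre bundle over an abelian variety $A$, with simply connected fibre $F$, and $\upX\simeq F\times\C^{\dim A}$.
\end{theorem}

Conversely, the conclusion implies that (1) holds for the compactification $F\times\PP^{\dim A}$. Condition (1) holds if $\barX$ is K\"ahler. It also holds if $\barX$ is smooth with a Hermitian form $\omega$ such that $\partial\dbar\omega^d=0$, where $d$ is the dimension of the Albanese fibres: their volume is then a positive pluriharmonic function on an affine space, hence constant.

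We use \cite{OAI26a} only to know that $\pi_1(X)$ is almost abelian in Theorem \ref{thmuniversal}. The remaining statements are independent of it. The first one gives, for projective varieties over elliptic curves, a positive answer to the question asked in \cite[Rem.~3.3]{CH13}.

\begin{theorem}\label{thmbundle}
Let $\alpha:X\to A=\C^q/\Lambda$ be a morphism from a normal projective variety to an abelian variety, such that $\upX:=X\times_A\C^q$ is connected. The following are equivalent:
\begin{enumerate}
\item $\alpha$ is a holomorphic fibre bundle;
\item $\upX$ is isomorphic over $\C^q$ to a product $F\times\C^q$;
\item $\upX$ has a compactification in which the fibres of $\tilde\alpha:\upX\to\C^q$ have bounded volume.
\end{enumerate}
If $q=1$, the fibres have bounded volume in every compactification.
\end{theorem}

Finiteness of the homotopy type of $\upX$ would not suffice: even for $q=1$ it does not make $\alpha$ a differentiable bundle \cite{CKSW26}. The proof of \cite[Thm.~1.5]{CH13} does not apply either. It needs the graphs of isomorphisms between fibres to move in compact families, and a bound on the fibres gives no bound on these graphs. In fact the moduli of a non-K\"ahler degeneration can have an essential singularity. Our key point is that this singularity is very mild.

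Let $\sR$ be the ring of germs at $0$ of holomorphic functions $g$ on a punctured disc $\Delta^*$ such that
\[
\log|g(t)|\le C\,(\log 1/|t|)^m\qquad\text{for some } C,m.
\]
We say that a property holds for \emph{general} $t$ if it holds for all small $t$ outside a closed discrete subset of $\Delta^*$.

\begin{theorem}\label{thmdegeneration}
Let $f:\sY\to\Delta$ be a semistable degeneration, with $\sY$ not necessarily K\"ahler. Assume that $f^{-1}(\Delta^*)$ carries a line bundle which is ample on the fibres. Then there are finitely many homogeneous polynomials with coefficients in $\sR$ whose values at general $t$ define a projective scheme isomorphic to $f^{-1}(t)$.
\end{theorem}

Functions in $\sR$ grow too slowly to describe a non-trivial family that is periodic under a lattice, and this will give Theorem \ref{thmbundle}. They can describe a family that is invariant under $t\mapsto\kappa t$, so the theorem does not extend to all Galois covers.

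\begin{proposition}\label{propexample}
There is a projective threefold $X$ with a smooth morphism onto an elliptic curve $E=\C^*/\kappa^\Z$ which is not locally trivial, although $X\times_E\C^*$ has a compactification in which the fibres have bounded volume. Moreover, in Theorem \ref{thmdegeneration} one cannot replace $\sR$ by the field of meromorphic germs.
\end{proposition}

To prove Theorem \ref{thmdegeneration} we first represent the polarisation by a $(1,1)$-form with logarithmic singularities. The idea of playing positivity against a pole in $t$ comes from Popovici's work on smooth limits of projective manifolds \cite{Pop09}; see also \cite{Bar15}. The convexity argument handling a reducible central fibre is close to the one used for projective degenerations in \cite{Li24}. We then construct sections by a quantitative form of the Cartan--Serre finiteness argument. The example is a variant of the Calabi--Eckmann construction; for other degenerations containing Hopf surfaces see \cite{Nis88}.

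\section{Notation and basic results}

We write $dd^c=\frac i\pi\partial\dbar$. The letters $C,m$ denote positive constants which may change from line to line.

\subsection{Fibres of bounded volume}

A Zariski open subset of a compact complex space has the homotopy type of a finite CW complex. We combine this with two known results.

\begin{theorem}\label{thmtop}
Let $g:Z\to A=\C^q/\Lambda$ be a morphism from a non-empty projective algebraic set to an abelian variety. Assume that $Z\times_A\C^q$ has the homotopy type of a finite CW complex.
\begin{enumerate}
\item \cite[Thm.~14]{KP12} The map $g$ is surjective.
\item \cite{LMW21} If $Z$ is a manifold, the sheaves $R^jg_*\Q$ are locally constant.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lemextension}
In the situation of Theorem \ref{thmbundle}, let $\barX$ be a compactification of $\upX$. Then $\alpha$ is surjective and equidimensional with connected fibres. If the fibres have bounded volume, $\tilde\alpha$ extends to a meromorphic map $\barX\dashrightarrow\barS$, where $\barS$ is a smooth compactification of $\C^q$ whose boundary is a divisor.
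\end{lemma}

\begin{proof}
Let $X'\to X$ be the canonical resolution \cite{Wlo09}. It commutes with local isomorphisms, so $\upX':=X'\times_A\C^q$ is Zariski open in the canonical resolution of $\barX$. By Theorem \ref{thmtop} and the Leray spectral sequence, every fibre of $X'\to A$ has the rational cohomology of $\upX'$. These fibres are therefore non-empty, connected and of the same dimension. This gives the first statement.

Counted with multiplicities, the fibres of $\tilde\alpha$ define an injective holomorphic map $c$ from $\C^q$ to the cycle space of $\barX$ \cite{Bar75}. Let $\sH$ be an irreducible component containing its image, and let $\sH'\subset\sH$ be the Zariski open set of cycles contained in $\upX$. The map $c:\C^q\to\sH'$ is proper. A cycle close to a general fibre is a sum of fibres, because $\C^q$ is Stein, and for degree reasons it is a single fibre. Thus the image of $c$ has interior points. It follows that $c$ is the normalisation of $\sH'$.

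The volume is continuous on $\sH$ and bounded on a dense subset, so $\sH$ is compact by Bishop's theorem \cite{Lie78}. Take for $\barS$ a suitable resolution of its normalisation. The universal cycle shows that the graph of $\tilde\alpha$ has analytic closure in $\barX\times\barS$.
\end{proof}

\subsection{Semistable degenerations}

For the rest of this section $f:\sY\to\Delta$ is a semistable degeneration. This means that $\sY$ is a complex manifold of dimension $n+1\ge2$, that $f$ is proper with connected fibres $Y_t$ and smooth over $\Delta^*$, and that $Y_0=\sum_{i\in I}D_i$ is a reduced simple normal crossing divisor. We shrink $\Delta$ whenever necessary. We fix a Hermitian form $\omega$ on $\sY$ and set
\[
\sY^*=\sY\setminus Y_0,\qquad D_i^\circ=D_i\setminus\bigcup_{j\ne i}D_j,\qquad \lambda=\log 1/|t|.
\]

Choose metrics on the $\sO(D_i)$ such that the canonical sections satisfy $\prod|s_i|=|t|$. Put $\ell_i=-\log|s_i|$, and let $\vartheta_i$ be the Chern forms. Then
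\[
dd^c\ell_i=\vartheta_i-[D_i],\qquad \sum\ell_i=\lambda,\qquad\sum\vartheta_i=0.
\]
For $a\in\R^I$ we write $\vartheta_a=\sum a_i\vartheta_i$.

A \emph{standard chart} is a coordinate system $x_0,\dots,x_n$, defined near the closed polydisc of radius $3$, in which $t=c\,x_0\cdots x_r$ for a constant $c\neq0$. We denote by $V(\rho)$ the open polydisc of radius $\rho$. For $0\le j\le r$ we consider the real tori
\[
\TT_j(t)=Y_t\cap\{|x_l|=1\text{ for all }l\ne j\}.
\]
Note that $\TT_j(0)$ consists of smooth points of $Y_0$. A \emph{product chart} is a chart $\Delta\times(\text{polydisc})$ at a smooth point of $Y_0$ whose first coordinate is $t$.

The next lemma says that pseudoeffectivity specialises to all the components at once, up to a twist by a vertical divisor.

\begin{lemma}\label{lemlimit}
Let $\Theta$ be a smooth real $(1,1)$-form on $\sY$. Let $t_\nu\in\Delta^*$ and $\varepsilon_\nu>0$ tend to $0$, and let $u_\nu$ be smooth functions on $Y_{t_\nu}$ with $\Theta+dd^cu_\nu\ge-\varepsilon_\nu\omega$. Then there are $a\in\R^I$ and quasi-plurisubharmonic functions $v_i\not\equiv-\infty$ on $D_i$ such that
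\[
(\Theta+\vartheta_a)|_{D_i}+dd^cv_i\ge0\qquad\text{for all }i\in I.
\]
\end{lemma}

\begin{proof}
We pass to subsequences freely. For each $i$ fix a closed ball $B_i$ in the second factor of a product chart along $D_i^\circ$. For a function $u$ on $Y_t$, let $m_i(u)$ be its maximum on $\{t\}\times B_i$.

Call a sequence of smooth functions $(w_\nu)$ on the $Y_{t_\nu}$ \emph{admissible} if $dd^cw_\nu\ge-C\omega$. If $c_\nu$ is a bounded sequence of constants, adding $c_\nu\ell_i$ preserves admissibility. It changes $m_i$ by $c_\nu\lambda+O(1)$ and the other $m_j$ by $O(1)$. Since $D_i^\circ$ is connected, the compactness theorem for plurisubharmonic functions, applied in product charts, gives the following.

\smallskip
$(*)$ \emph{Let $(w_\nu)$ be admissible and bounded above. If $m_i(w_\nu)\to-\infty$, then $w_\nu\to-\infty$ locally uniformly along $D_i^\circ$. If $m_i(w_\nu)$ is bounded, a subsequence converges in $L^1_{\rm loc}$ to a quasi-plurisubharmonic function on $D_i^\circ$.}
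\smallskip

In a standard chart, $w_\nu+C|x|^2$ is plurisubharmonic on $Y_{t_\nu}\cap V(2)$. Let $M_\nu(\rho)$ be its maximum on
\[
Y_{t_\nu}\cap\{|x_j|=e^{-\rho_j}\text{ for }j\le r,\ |x_j|\le1\text{ for }j>r\}.
\]
By the three circles theorem, $M_\nu$ is convex on the simplex $\rho_j\ge0$, $\sum\rho_j=\log|c/t_\nu|$. Its values at the vertices are attained on the tori $\TT_j(t_\nu)$.

\emph{1st step. For an admissible sequence, $\sup w_\nu-\max_i m_i(w_\nu)$ is bounded.}
Otherwise we can assume that $\sup w_\nu=0$ and that all $m_i(w_\nu)\to-\infty$. We can also assume that the supremum is attained in $V(1)$ for a fixed standard chart. By convexity, $w_\nu\ge-C$ at some point of some $\TT_j(t_\nu)$. This contradicts $(*)$.

\emph{2nd step. If we normalise $\sup u_\nu=0$, all the ratios $m_i(u_\nu)/\lambda$ are bounded.}
Suppose not. We may assume that each ratio converges in $[-\infty,0]$. By the first step one limit is finite. As $Y_0$ is connected, there are intersecting components $D_i$ and $D_j$ such that the limit is finite for $i$ and infinite for $j$. Set
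\[
u'_\nu=u_\nu-\frac{m_i(u_\nu)}{\lambda}\,\ell_i .
\]
This sequence is admissible, $m_i(u'_\nu)$ is bounded, and $u'_\nu$ is bounded above by the first step.

Take a standard chart with $r=1$, $D_i=\{x_0=0\}$ and $D_j=\{x_1=0\}$. View the function $M_\nu$ attached to $u'_\nu$ as a function of $\rho_1$. It is bounded above. By $(*)$ it is bounded below at some $\rho_1\in[1,2]$. By convexity its value at the endpoint $\rho_1=\log|c/t_\nu|$ is at least $-C\lambda$. We obtain points $p_\nu\in Y_{t_\nu}$, converging to a point of $D_j^\circ$, with $u'_\nu(p_\nu)\ge-C\lambda$.

Choose a constant $c'$ such that $u''_\nu=u'_\nu+c'\ell_j$ is non-negative at $p_\nu$. We still have $m_j(u''_\nu)\to-\infty$, and the other $m_l(u''_\nu)$ are bounded above. The first step and $(*)$ give $u''_\nu(p_\nu)\to-\infty$, a contradiction.

\emph{3rd step. Conclusion.}
Let $a_i=\lim m_i(u_\nu)/\lambda$. The sequence $u_\nu-\sum_i(m_i(u_\nu)/\lambda)\ell_i$ is admissible and all its $m_i$ are bounded. It is therefore bounded above, and converges along each $D_i^\circ$ to a function $v_i$ satisfying the required inequality on $D_i^\circ$. Being bounded above, $v_i$ extends to $D_i$ with the same inequality.
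\end{proof}

\subsection{Metrics with logarithmic curvature}

A form on $\sY^*$ is \emph{logarithmic} if, locally on $\sY$, it lies in the algebra generated by the smooth forms and by
\[
\log|x_j|,\qquad dx_j/x_j,\qquad d\bar x_j/\bar x_j\qquad(j\le r).
\]
Burgos \cite{Bur94} proved that the inclusion of $\Omega^\bullet_\sY(\log Y_0)$ in this complex of fine sheaves is a filtered quasi-isomorphism for the Hodge filtration. This is a local statement, and it has two consequences:
\begin{enumerate}
\item[(B1)] logarithmic forms on an open set $U\subset\sY$ compute the de Rham cohomology of $U\setminus Y_0$;
\item[(B2)] the logarithmic forms of type $(0,\bullet)$ are a resolution of $\sO_\sY$.
\end{enumerate}

\begin{proposition}\label{propmetric}
Let $L$ be a line bundle on $\sY^*$ which is ample on the fibres. After shrinking $\Delta$, there is a Hermitian holomorphic line bundle on $\sY^*$ with the same Chern class as $L$ and with logarithmic Chern form.
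\end{proposition}

\begin{proof}
It suffices to represent $c_1(L)$ by a real closed logarithmic $(1,1)$-form. Indeed, such a form is the Chern form of a unitary connection on the smooth bundle $L$, and this connection defines a holomorphic structure.

\emph{1st step. A representative with a pole.}
By (B1), $c_1(L)$ is represented by a real closed logarithmic form $\Omega$. By (B2), after subtracting $d(\beta_0+\bar\beta_0)$ for a logarithmic $(0,1)$-form $\beta_0$, we can assume that $\Omega^{0,2}$ is smooth on $\sY$. Its class is a section of the coherent sheaf $R^2f_*\sO_\sY$ which vanishes on $\Delta^*$.

Let $k\ge0$ be minimal such that $t^k[\Omega^{0,2}]=0$ in the stalk at $0$. Write $t^k\Omega^{0,2}=\dbar\beta$ with $\beta$ smooth on $\sY$. Then
\[
\theta=\Omega-d(t^{-k}\beta+\bar t^{-k}\bar\beta)
\]
is a real closed $(1,1)$-form representing $c_1(L)$. If $k=0$ we are done. We assume $k\ge1$ and derive a contradiction.

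\emph{2nd step. Positivity.}
Put $\Theta=\partial\beta+\dbar\bar\beta$. If $t^k$ is real, then $\theta=\Omega^{1,1}-t^{-k}\Theta$ on $Y_t$. Since $\Omega$ is logarithmic and $\frac12dd^c\ell_j^2=\frac i\pi\partial\ell_j\wedge\dbar\ell_j+\ell_j\vartheta_j$ on $\sY^*$, we have on $Y_t$
\[
\Omega^{1,1}\le C\lambda^m\Big(\omega+\sum_j\tfrac i\pi\partial\ell_j\wedge\dbar\ell_j\Big)\le C'\lambda^{m+1}\omega+dd^c\Big(\tfrac C2\lambda^m\sum_j\ell_j^2\Big).
\]
By ampleness and the $\partial\dbar$-lemma on $Y_t$, the form $\theta|_{Y_t}$ becomes positive after adding $dd^c$ of a function. Multiplying by $|t|^k$, we get smooth functions $u_t$ on $Y_t$ with
\[
\mp\Theta+dd^cu_t\ge-C'|t|^k\lambda^{m+1}\omega\qquad\text{when }\pm t^k>0.
\]
So Lemma \ref{lemlimit} applies to both $\Theta$ and $-\Theta$. On each $D_i$ it gives positive currents
\[
\Theta+\vartheta_a+dd^cv_i\qquad\text{and}\qquad-\Theta+\vartheta_{a'}+dd^cv'_i .
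\]
Let $S_i$ be their sum, put $b=a+a'$, and take $i$ with $b_i$ maximal. On $D_i$ we have
\[
dd^c\Big(v_i+v_i'-\sum_{j\ne i}(b_i-b_j)\ell_j\Big)=S_i+\sum_{j\ne i}(b_i-b_j)[D_i\cap D_j]\ge0 .
\]
A plurisubharmonic function on $D_i$ is constant. Hence $S_i=0$, and $b_j=b_i$ whenever $D_j$ meets $D_i$. By connectedness of $Y_0$ this holds for all $i$, so
\begin{equation}\label{eqflat}
(\Theta+\vartheta_a)|_{D_i}+dd^cv_i=0\qquad\text{for all }i\in I.
\end{equation}
In particular $v_i$ is smooth. Moreover $v_i-v_j$ is pluriharmonic on the compact manifold $D_i\cap D_j$, hence locally constant there.

\emph{3rd step. Lowering the order of the pole.}
Call a collection of smooth forms on the $D_i$ \emph{compatible} if their pull-backs to the $D_i\cap D_j$ agree. The radial homotopy in a standard chart shows that compatible forms are a fine resolution of $\C_{Y_0}$. Since $f$ is proper, restriction from germs of smooth forms along $Y_0$ to compatible forms is a quasi-isomorphism.

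The forms $\gamma_j=(\beta+\bar\beta)|_{D_j}-\frac i\pi\partial v_j$ are compatible. As $\dbar\beta$ vanishes on $D_j$, equation \eqref{eqflat} says that $d\gamma=-\vartheta_a$. Hence there are a smooth $1$-form $\zeta$ on $\sY$ and a compatible function $w$ on $Y_0$ with
\[
d\zeta=-\vartheta_a,\qquad\gamma=\zeta|_{Y_0}+dw.
\]
The form $\zeta^{0,1}$ is $\dbar$-closed. Replacing $\beta$ by $\beta-\zeta^{0,1}$, we can thus assume that $\beta=\dbar w$ on every $D_j$.

Cover $Y_0$ by Stein open sets $U_p\subset\sY$, and write
\[
\Omega^{0,2}=\dbar\mu_p,\qquad\beta=t^k\mu_p+\dbar g_p,\qquad\mu_p-\mu_{p'}=\dbar\eta_{pp'}.
\]
The function $g_p-w$ is continuous on $Y_0\cap U_p$ and holomorphic on each branch. Since $Y_0$ has normal crossings, it extends to a holomorphic function on $U_p$. We can therefore arrange that $g_p=w$ on $Y_0$. Now
\[
h_{pp'}=g_p-g_{p'}+t^k\eta_{pp'}
\]
is holomorphic and vanishes on the reduced divisor $Y_0$, so $h_{pp'}/t$ is holomorphic. Taking \v Cech coboundaries gives $\delta(h/t)=t^{k-1}\delta\eta$. Up to sign $\delta\eta$ represents $[\Omega^{0,2}]$, and this contradicts the minimality of $k$.
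\end{proof}

\subsection{Sections of moderate growth}

Let $\sK$ be the fraction field of $\sR$. A function, section or operator depending on $t$ is \emph{moderate} if its norm is at most $\exp(C\lambda^m)$.

\begin{remark}\label{remlinear}
(1) A system of homogeneous linear equations over $\sR$ in finitely many unknowns is equivalent over $\sK$ to a finite subsystem. Its solution space has a basis with entries in $\sR$. For general $t$, the values of this basis span the solutions of the finite subsystem evaluated at $t$.

(2) A meromorphic function $g$ on $\Delta^*$ which is algebraic over $\sK$ belongs to $\sK$. Indeed $ag$ satisfies a monic equation over $\sR$ for some $0\neq a\in\sR$, so $ag$ is holomorphic and moderate.
\end{remark}

A line bundle with logarithmic curvature need not extend to $\sY$. The following statement takes the place of Grauert's coherence theorem.

\begin{proposition}\label{propsections}
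Let $L$ be a Hermitian holomorphic line bundle on $\sY^*$ with logarithmic Chern form $\theta$.
\begin{enumerate}
\item Near each smooth point of $Y_0$, $L$ has a holomorphic frame $e$ such that $e$ and $e^{-1}$ are moderate.
\item After shrinking $\Delta$, there are finitely many moderate sections of $L$ on $\sY^*$ which span $H^0(Y_t,L)$ for general $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1st step. Frames.}
The complement of $Y_0$ in a product chart has no second cohomology. By (B1) we can write $\theta=d(\gamma+\bar\gamma)$ there, with $\gamma$ logarithmic of type $(0,1)$. Then $\dbar\gamma=0$, so by (B2) we have locally $\theta=dd^c\phi$ with $|\phi|\le C\lambda^m$. The metric $|\cdot|e^{\phi}$ is flat. A multivalued parallel frame, multiplied by a suitable real power of $t$, is single-valued. This proves (1).

\emph{2nd step. Kernels.}
Let $V^*=V(3)\setminus Y_0$ in a standard chart. We construct a holomorphic section $G$ of $L\boxtimes L^{-1}$ on $V^*\times V^*$ such that
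\begin{equation}\label{eqkernel}
G(x,x)=1,\qquad |G(x,y)|\le\exp(C\lambda^m)\quad\text{for }x,y\in V(2)\cap Y_t .
\end{equation}
For large $C$ and $m$, the function
\[
\psi=C\Big(1+|x|^2+\sum_{j\le r}(\log|x_j|)^2\Big)^m
\]
satisfies $dd^c\psi\ge\pm\theta$ on $V^*$. Put $\Psi=\psi(x)+\psi(y)$. Then $|\cdot|e^{-\Psi}$ is a semipositive metric on $L\boxtimes L^{-1}$.

By the Ohsawa--Takegoshi theorem \cite{Dem00}, an $L^2$ holomorphic section of a semipositive line bundle on a linear slice of a bounded pseudoconvex domain has an $L^2$ holomorphic extension. We apply this to the section $1$ on the diagonal and get $G$ with $\int|G|^2e^{-2\Psi}<\infty$. The function $|G|^2e^{2\Psi}$ is plurisubharmonic. Apply the mean value inequality on the polydisc around $(x,y)$ with radii $|x_j|/2$ and $|y_j|/2$ for $j\le r$, and $1/2$ for $j>r$. There $\Psi$ is bounded by a power of $\lambda$, and the volume is at least a constant times $|t|^4$. This gives \eqref{eqkernel}.

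\emph{3rd step. A reproducing formula.}
In a standard chart let $P$ be the set of $p\in\mathbb N^{n+1}$ with $p_0\cdots p_r=0$. For $p\in P$ choose $j(p)\le r$ with $p_{j(p)}=0$. The set $Y_t\cap V(2)$ is a Reinhardt domain in the variables $x_1,\dots,x_n$, and up to constant factors its holomorphic Laurent monomials are the $x^p$ with $p\in P$. Let $s\in H^0(Y_t,L)$. Expanding the function $y\mapsto G(x,y)s(y)\in L_x$ and putting $y=x$, we get
\begin{equation}\label{eqcauchy}
s(x)=\sum_{p\in P}x^p\int_{\TT_{j(p)}(t)}G(x,y)\,s(y)\,y^{-p}\,d\tau\qquad(x\in Y_t\cap V(1)).
\end{equation}
Here $\TT_j(t)$ is parametrised by $\tau=(y_l)_{l\ne j}\in(S^1)^n$, with Haar probability measure $d\tau$. The point $y(t,\tau)$ depends holomorphically on $t\in\Delta$, and $|y^{-p}|=1$ on $\TT_{j(p)}(t)$.

Choose finitely many standard charts $V_a$ such that the $V_a(1/2)$ cover $Y_0$. Write $\mathbb D(\rho)\subset\C^n$ for the polydisc of radius $\rho$. Choose finitely many product charts $W_\mu=\Delta\times\mathbb D(3)$ such that
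\begin{itemize}
\item $W_\mu$ carries a frame $e_\mu$ as in (1) and lies in some $V_{a(\mu)}(1/2)$;
\item the sets $\{0\}\times\mathbb D(1/2)\subset W_\mu$ cover the tori $\TT_j(0)$ of all the $V_a$.
\end{itemize}
Let $H$ be the direct sum, over $\mu$, of the Hilbert spaces of $L^2$ holomorphic functions on $\mathbb D(1)$. A section $s\in H^0(Y_t,L)$ gives a vector $\xi(s)=(s/e_\mu)_\mu\in H$.

For each torus, split $(S^1)^n$ into Borel sets indexed by $\mu$, so that $y(0,\tau)$ lies in $\{0\}\times\mathbb D(1/2)\subset W_\mu$ on the set with index $\mu$. For small $t$ the point $y(t,\tau)$ then lies in $\{t\}\times\mathbb D(2/3)$. Given any $\xi\in H$, define $E_a\xi$ as the right hand side of \eqref{eqcauchy} in the chart $V_a$, with $s$ replaced by $\xi_\mu e_\mu$ on the set with index $\mu$. This is a holomorphic section of $L$ on $V_a(1)\cap\sY^*$, and
\begin{equation}\label{eqE}
|E_a\xi|\le\exp(C\lambda^m)\|\xi\|\ \text{ on }V_a(2/3),\qquad E_a\xi(s)=s\ \text{ on }Y_t\cap V_a(1).
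\end{equation}

\emph{4th step. Reduction to finite dimension.}
Define operators on $H$, holomorphic in $t\in\Delta^*$, by
\[
T(t)\xi=\big((E_{a(\mu)}\xi/e_\mu)|_{Y_t}\big)_\mu .
\]
Then $T(t)\xi(s)=\xi(s)$ for $s\in H^0(Y_t,L)$. The components of $T(t)\xi$ are holomorphic and bounded by $\exp(C\lambda^m)\|\xi\|$ on the larger polydisc $\mathbb D(3)$. Truncating their Taylor series in degree $d$ approximates $T(t)$, up to $2^{-d}\exp(C\lambda^m)$, by an operator of rank $O(d^n)$. So for some $\varepsilon>0$ the singular values of $T(t)$ satisfy
\[
\sigma_j(T(t))\le\exp(C\lambda^m-\varepsilon j^{1/n}),\qquad\text{whence}\qquad \sum_j\log(1+\sigma_j)=O(\lambda^{m(n+1)}).
\]

Choose an operator $Q$ of finite rank such that $1-T(t)+Q$ is invertible for one value of $t$. The same estimates hold for $T(t)-Q$. For an operator $S$ of trace class, $\det(1+S)$ and $\det(1+S)(1+S)^{-1}$ extend to holomorphic functions of $S$ whose norms are at most $\prod(1+\sigma_j(S))$ \cite[Ch.~IV, \S1 and Ch.~V, \S5]{GK69}. Thus
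\[
J(t)=\det(1-T(t)+Q)\not\equiv0\qquad\text{and}\qquad B(t)=J(t)(1-T(t)+Q)^{-1}
\]
are holomorphic and moderate. For $s\in H^0(Y_t,L)$ we have $J(t)\xi(s)=B(t)Q\xi(s)$.

Let $\xi^1,\dots,\xi^N$ be a basis of the image of $Q$, and put $s_{a,l}=E_a(B(t)\xi^l)$. These are moderate sections on $V_a(2/3)\cap\sY^*$. By \eqref{eqE}, if $J(t)\ne0$ and $s\in H^0(Y_t,L)$, there is $c\in\C^N$ such that
\begin{equation}\label{eqspan}
s=\sum_lc_ls_{a,l}\quad\text{on }Y_t\cap V_a(2/3),\text{ for all }a.
\end{equation}

\emph{5th step. Gluing.}
For all $a,b$ and every germ $\sigma$ of a holomorphic section of $f$ through a point of $Y_0\cap V_a(2/3)\cap V_b(2/3)$, consider the equation
\[
\sum_lc_l\,\frac{s_{a,l}-s_{b,l}}{e}(\sigma(t))=0,
\]
where $e$ is a frame as in (1). Its coefficients lie in $\sR$.

Let $c\in\sR^N$ solve all these equations. Then $\sum c_l(s_{a,l}-s_{b,l})$ vanishes near each smooth point of $Y_0$ in $V_a(2/3)\cap V_b(2/3)$. By the identity theorem it vanishes near every point of $Y_0$ in this open set. By compactness it vanishes on $V_a(1/2)\cap V_b(1/2)$ after shrinking $\Delta$. So $c$ defines a moderate section on $\sY^*$. The vectors in \eqref{eqspan} solve the equations evaluated at $t$, and (2) follows from Remark \ref{remlinear}(1).
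\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thmdegeneration}]
By Proposition \ref{propmetric} there is a line bundle $L$ on $\sY^*$ which is ample on the fibres and has logarithmic Chern form. By Matsusaka's big theorem we can replace $L$ by a power which is very ample on all the fibres. Proposition \ref{propsections} gives moderate sections $s_0,\dots,s_N$ which embed $Y_t$ in $\PP^N$ for general $t$. The images have the same Hilbert polynomial, so there is a degree $d$ such that each of them is cut out, as a scheme, by forms of degree $d$.

Consider, for a form $\Phi$ of degree $d$ with unknown coefficients, the equations
\[
\Phi\Big(\frac{s_0}e,\dots,\frac{s_N}e\Big)(\sigma(t))=0,
\]
where $\sigma$ runs through the germs at $0$ of sections of $f$, and $e$ is a frame near $\sigma(0)$ as in Proposition \ref{propsections}(1). They are linear, with coefficients in $\sR$. A solution with coefficients in $\sR$ vanishes on an open subset of $\sY^*$, hence on every $Y_t$. By Remark \ref{remlinear}(1), a basis of solutions spans, for general $t$, all the forms of degree $d$ vanishing on $Y_t$.
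\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbundle}]
Grauert's Oka principle \cite{Gra58}, applied to the complex Lie group $\mathrm{Aut}(F)$, shows that (1) implies (2). Clearly (2) implies (3). If $q=1$, the proper map $\tilde\alpha$ extends continuously, hence holomorphically, to a map $\barX\to\PP^1$. Its fibres form a compact family of cycles, so their volume is bounded.

Assume now (3), and let $\barS$ be given by Lemma \ref{lemextension}. We will show that, locally on $A$, every holomorphic vector field lifts to $X$; the flows of such lifts trivialise $\alpha$. Since $X$ is normal, vector fields descend from a resolution. We may therefore replace $X$ by its canonical resolution. After modifying the boundary, we can assume that $\barX$ is smooth and that $\tilde\alpha$ extends to a holomorphic map $\bar\alpha:\barX\to\barS$. By properness $\bar\alpha^{-1}(\C^q)=\upX$.

\emph{1st step. The map $\alpha$ is smooth and its Kodaira--Spencer map has constant rank.}
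Let $Z\subsetneq\barS$ be an analytic subset such that $Z\cap\C^q$ is $\Lambda$-invariant. By Theorem \ref{thmtop}(1) this intersection is empty. Taking for $Z$ the set of critical values of $\bar\alpha$, we see that $\alpha$ is smooth. We may assume that its fibres $X_a$ have positive dimension.

Let $\mathcal T$ and $\mathcal I$ be the kernel and the image of $T_{\barX}\to\bar\alpha^*T_{\barS}$. The connecting map $\bar\alpha_*\mathcal I\to R^1\bar\alpha_*\mathcal T$ extends the Kodaira--Spencer map. Take now for $Z$ the locus where its cokernel, or one of the $R^j\bar\alpha_*\mathcal T$, is not locally free. We find that the $R^j\alpha_*T_{X/A}$ are locally free, hence compatible with base change, and that
\[
\sN=\ker(T_A\to R^1\alpha_*T_{X/A})
\]
is a subbundle whose fibre at $a$ is the kernel of $T_{A,a}\to H^1(X_a,T_{X_a})$. Its sections are the vector fields which lift to $X$ locally on $A$. In particular $\sN$ is a foliation, and the family is locally trivial along its leaves. We must show that $\sN=T_A$.

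\emph{2nd step. The leaves of $\sN$ are the translates of an abelian subvariety $A_0$.}
Fix $a\in A$. The scheme of isomorphisms between two flat projective families is a countable union of schemes of finite type. Hence $\{b\in A\mid X_b\simeq X_a\}$ is a countable union of smooth connected locally closed subvarieties. By the Fischer--Grauert theorem \cite{FG65} the family is locally trivial over each of them, so each lies in a leaf. They cover the leaf through $a$, so by Baire's theorem one of them, say $B$, is open in this leaf.

The closure $\overline B$ is invariant under the local flows of $\sN$, and so is its singular locus, which is then empty for dimension reasons. Thus $\overline B$ is the leaf through $a$. Its normal bundle is flat and globally generated, so its Gauss map is constant. Therefore $\overline B$ is a translate of an abelian subvariety. As $A$ has only countably many abelian subvarieties, the map $a\mapsto\sN_a$ is constant.

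\emph{3rd step. We have $A_0=A$.}
Put $A'=A/A_0=\C^{q'}/\Lambda'$, and let $z:\C^q\to\C^{q'}$ be the linear projection. Let $h:\Delta\to\barS$ be a holomorphic map with $h(\Delta^*)\subset\C^q$. We claim that $z\circ h$ extends holomorphically to $\Delta$.

Denote by $h_A$ and $h_{A'}$ the induced maps from $\Delta^*$ to $A$ and $A'$. The family $\Delta^*\times_AX$ has a proper extension over $\Delta$, namely its closure in $\Delta\times\barX$. A base change $t\mapsto t^e$ does not affect the claim. So by resolution and semistable reduction \cite[Ch.~II]{KKMS73}, whose toroidal construction applies equally to complex spaces, we can assume that the extension is semistable.

By Theorem \ref{thmdegeneration} there are an algebraic family of projective schemes $(Z_y)_{y\in\C^M}$ and a vector $\phi\in\sR^M$ such that $Z_{\phi(t)}\simeq X_{h_A(t)}$ for general $t$. After a flattening stratification we see as above that
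\[
\{(y,a)\in\C^M\times A\mid Z_y\simeq X_a\}
\]
is a countable union of locally closed subvarieties. One of them contains $(\phi(t),h_A(t))$ for uncountably many $t$. It therefore contains a dense open subset $W^0$ of the Zariski closure of the image of $(\phi,h_A)$.

Over each fibre of $W^0\to\C^M$ the manifolds $X_a$ are all isomorphic. By the Fischer--Grauert theorem and the second step, such a fibre has finite image in $A'$. Fix a projective embedding of $A'$. What precedes shows that the affine coordinates of $h_{A'}$ are algebraic over $\C(\phi)\subset\sK$. By Remark \ref{remlinear}(2) we can write $h_{A'}=[g_0:\dots:g_l]$ with $g_j\in\sR$.

The Fubini--Study form on $A'$ dominates a flat K\"ahler form. So for some $\varepsilon>0$ the function
\[
\log\sum_j|g_j|^2-\varepsilon\,|z\circ h|^2
\]
is subharmonic on $\Delta^*$. Its mean on the circle $|t|=e^{-\lambda}$ is a convex function of $\lambda$, hence at least $-C\lambda$ for large $\lambda$. The mean of $|z\circ h|^2$ is therefore $O(\lambda^m)$. By Parseval's identity the Laurent series of $z\circ h$ has no negative terms. This proves the claim.

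Apply the claim to the coordinate discs transverse to the boundary of $\barS$ at its smooth points. The Laurent expansion of $z$ along the boundary has no negative terms there, so $z$ extends holomorphically outside a set of codimension two, and then to all of $\barS$. As $\barS$ is compact, $z$ is constant and $q'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmuniversal}]
By \cite[\S1.4]{OAI26a} the group $\pi_1(X)$ is almost abelian. After a finite \'etale cover it is free abelian. Since $X$ is normal and projective, the Hodge structure on $H_1(X,\Z)$ is pure and defines a quotient $A$ of the Albanese variety of a resolution. The map to $A$ is constant on the fibres of the resolution, because their first homology maps to zero. We get a morphism $\alpha:X\to A$ inducing an isomorphism on fundamental groups. Thus $\upX=X\times_A\C^q$, where $2q=b_1(X)$.

By Lemma \ref{lemextension} the fibres of $\tilde\alpha$ are the maximal connected compact analytic subsets of $\upX$. In case (2) we have $q\le1$. So in both cases Theorem \ref{thmbundle} shows that $\alpha$ is a fibre bundle and that $\upX\simeq F\times\C^q$. In particular $F$ is simply connected.
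\end{proof}

\begin{proof}[Proof of Proposition \ref{propexample}]
Let $E=\C^*/\kappa^\Z$ with $0<|\kappa|<1$, written multiplicatively. Let $X\to E$ be the blow-up of $E\times\PP^1\times E$ along the disjoint sections $e\mapsto(e,0,e)$ and $e\mapsto(e,\infty,1)$ of the first projection. The Albanese map $X_e\to E$ of a fibre has critical values $\{1,e\}$. Each isomorphism class of fibres therefore occurs only finitely often, and $X\to E$ is not locally trivial.

Let $S$ be the blow-up of $\PP^1\times\PP^1$, with coordinates $(t,x)$, at $(0,0)$ and $(\infty,0)$. Let $C_0$ and $C_\infty$ be the exceptional curves, and let $s$ be the canonical meromorphic section of $M=\sO_S(C_\infty-C_0)$. Removing the zero section of $M$ and dividing by $\kappa^\Z$, we get a compact threefold $Z\to S$. Over $\C^*\times\PP^1$ the section $s$ identifies $Z$ with $\C^*\times\PP^1\times E$.

The section $s$ has neither zeros nor poles on $\{x=\infty\}$. The same holds for $ts$ on the strict transform of $\{x=0\}$. Hence the curves $\{(t,\infty,1)\}$ and $\{(t,0,[t])\}$ close up to disjoint smooth compact curves in $Z$. Blowing them up gives a compactification of $X\times_E\C^*$. The function $t$ extends to a holomorphic map to $\PP^1$, so the fibres have bounded volume.

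Suppose finally that a semistable model of this family at $t=0$ were defined by equations with meromorphic coefficients. As in the third step of the proof of Theorem \ref{thmbundle}, the coordinates of a map $t\mapsto[t^k]\in E$, with $k\geq1$, would be algebraic over the field of meromorphic germs. This map would then extend to $t=0$, which is absurd.
\end{proof}

\begin{remark}
Our results cover less than Conjecture \ref{conj} in two respects. First, $X$ is projective. The argument for Proposition \ref{propmetric} applies to any K\"ahler class, but Proposition \ref{propsections} needs a line bundle. Second, for $q\ge2$ we make no claim about compactifications in which the Albanese fibres have unbounded volume.
\end{remark}

\end{document}
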